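# Degrees of Freedom of the $K$-User MIMO Interference Channel with Bounded Cognition

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how much cognitive message sharing is worth in a large interference network. There are $K$ users with $N$ antennas at each node. Each transmitter knows at most $M_T$ messages, and each receiver knows at most $M_R$ messages intended for others. For the fading channel over a large finite field of fixed characteristic, we show that the total degrees of freedom (DOF), maximized over all cognition patterns and all codes, are $\left(\frac{\mu}{\mu+1}+o(1)\right)NK$, where $\mu=\min(M_T,M_R+1)$. This holds as long as $M_T$ and $M_R$ are at most $\exp(o((\log K)^{1/3}))$. In particular, transmitter cognition of bounded order gives no gain that scales with $K$, even with nonlinear codes. The converse replaces an arbitrary code by approximately aligned subspaces, using the polynomial Freiman–Ruzsa theorem. It then bounds such subspaces using a recent theorem on the asymptotic spectrum of tensors. For the Gaussian channel we obtain the same formula for linear schemes.

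## I. Introduction

Interference limits a network of $K$ single-antenna users to $K/2$ degrees of freedom [2], and interference alignment attains this value [3]. If all transmitters know all messages, the network becomes a broadcast channel with $K$ degrees of freedom. A basic question is how much cooperation it takes to recover part of the missing half. Huang and Jafar [1] studied this question for two MIMO users. They showed that cooperation over noisy links leaves the DOF unchanged, and they computed the DOF for every combination of cognitive transmitters and receivers. They proposed the case of more users as future work. The negative result on noisy links was extended to single-antenna networks of any size in [4]. In this paper we consider cognition.

### A. Cognitive Message Sharing

In a large network each node can learn only a few messages, and a gain matters only if it grows in proportion to $K$. Sharing messages among consecutive transmitters gives no such gain [5]. El Gamal, Annapureddy and Veeravalli [6] asked whether any other assignment does, when each message is known at $M$ transmitters. They showed that the DOF per user remain $1/2$ for $M=2$ and for local assignments. For general assignments they obtained the upper bounds $5/8$ for $M=3$ and $(M-1)/M$ for all $M\ge2$, and they left the question open for $M\ge3$. Their outer bound comes from a small cut in the assignment, and an expanding assignment has none.

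We study this question in the finite-field fading model of [7], with a limit on the number of messages known at each node. We find that the total DOF satisfy

$$
\lim_{K\to\infty}\frac{\eta}{NK}=\frac{\mu}{\mu+1},\qquad \mu=\min(M_T,\,M_R+1). \tag{1}
$$

The outer bound applies to every pattern, including expanders, and to every code. For $M_R=0$ the limit is $1/2$, whatever the value of $M_T$. For two users, a cognitive transmitter can be worth more than a cognitive receiver [1]. Formula (1) shows that in a large network each is useless without the other.

Two limits of the result should be stated. First, for the Gaussian channel we prove (1) only for linear schemes, so the Gaussian question of [6] remains open for nonlinear codes. Second, our constraint counts messages per transmitter, whereas [6] counts transmitters per message. We cover those assignments of [6] in which no transmitter is heavily loaded.

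### B. The Converse

The inner bound combines ergodic alignment [7] with coded multicasting, as in cache-aided networks [8]. Our main contribution is the converse, which rests on one inequality (Theorem 3). If each transmitter depends on few messages, then the joint entropy of the transmitted signals exceeds the sum of the interference entropies by at most $o(K)$ degrees of freedom.

Section IV proves this inequality for subspaces that are only approximately aligned. Section V extracts such subspaces from an arbitrary code. The two steps use two deep external results, which we state but do not reprove. One is the Euclidean flats theorem of the recent preprint [11]. The other is the polynomial Freiman–Ruzsa theorem [10]. The idea of pricing a matrix by copying its row and column labels to the corners of a rectangle comes from work on linear circuits; see [12], [13]. We prove all the estimates of that kind that we need.

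## II. System Model

Let $q$ be a power of a prime $p$. The channel is

$$
Y_i(t)=\sum_{j=1}^K H_{ij}(t)X_j(t),\qquad X_j(t),\,Y_i(t)\in\mathbb F_q^N .
$$

The $KN\times KN$ matrices $H(t)$ are independent and uniform over $\mathbb F_q$, and all nodes know the whole sequence in advance. We omit noise, since an outer bound for the noiseless channel also holds with additive noise.

The messages $W_1,\dots,W_K$ are independent and uniform, and receiver $i$ wants $W_i$. A *cognition pattern* consists of sets $\mathcal T_j\ni j$ and $\mathcal R_i\not\ni i$ with $|\mathcal T_j|\le M_T$ and $|\mathcal R_i|\le M_R$. Transmitter $j$ knows $W_{\mathcal T_j}$ and receiver $i$ knows $W_{\mathcal R_i}$. Encoders and decoders are arbitrary functions. Rates $R_i$ are achievable if the average error probability can be made arbitrarily small. We put $d_i=R_i/\log q$ and let $\eta$ be the supremum of $\sum_i d_i$ over all patterns and achievable rates. We write $M=\max(M_T,M_R+1)$.

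The *extended channel* has $T$ slots for each possible channel matrix. We regard the signal space of a node as $\mathbb G=\mathbb F_p^n$, so that $n=NTq^{K^2N^2}\log_pq$. Each $H_{ij}$ is then a linear map on $\mathbb G$. We write $h_i=[H_{i1}\cdots H_{iK}]$ and $X=(X_1,\dots,X_K)$, so $Y_i=h_iX$.

Entropy is denoted by $\mathsf H$ and taken to base $p$. Other logarithms are natural unless a base is shown. The sum of $r$ independent copies of $Z$ is $Z^{*r}$. A variable uniform on a subspace $I$ is $U_I$.

## III. Degrees of Freedom of the $K$-User MIMO Interference Channel with Cognition

We begin with the inner bound.

*Theorem 1:* $\eta\ge\frac{\mu}{\mu+1}N(K-\mu+1)$.

*Proof:* Form groups of $\mu$ users and silence the remaining users. Within a group, every transmitter knows all the messages and every receiver knows all but its own. Split message $k$ into parts $s_{kj}\in\mathbb F_q^N$, one for each transmitter $j$ of its group. Transmitter $j$ sends $X_j=\sum_k s_{kj}$, summed over its group.

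For $1\le l\le\mu$, let $D_l$ have an identity block in position $(i,j)$ when $j$ is the $l$th transmitter of the group of $i$, and zero blocks elsewhere. Repeat $X$ in slots with matrices $H,H+D_1,\dots,H+D_\mu$. The uniform distribution is translation invariant, so all but a vanishing fraction of the slots can be grouped in this way. By subtraction, each receiver obtains all the $X_j$ of its group. It then removes the messages it knows. Thus it receives $\mu N$ symbols in $\mu+1$ slots. ∎

The converse needs two elementary bounds and the alignment inequality.

*Lemma 2:* On the extended channel, let $\rho_i=\mathsf H(W_i)$, and suppose that $\mathsf H(W_i\mid Y_i,W_{\mathcal R_i})\le\delta_0$ for all $i$. Then

$$
L_1:\ \ \mathsf H(Y_i\mid W_i,W_{\mathcal R_i})\le n-\rho_i+\delta_0,
\qquad
L_2:\ \ \mathsf H(X)\ge\frac1\mu\sum_k(\rho_k-\delta_0).
$$

*Proof:* $L_1$ follows from $\mathsf H(Y_i)\le n$ and $I(W_i;Y_i\mid W_{\mathcal R_i})\ge\rho_i-\delta_0$.

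For $L_2$, order the users uniformly at random and write $\mathsf H(X)=\sum_k I(X;W_k\mid W_{<k})$. With probability at least $1/(M_R+1)$, user $k$ comes after all of $\mathcal R_k$. Its term is then at least $\rho_k-\delta_0$. This gives $L_2$ with $M_R+1$ in place of $\mu$.

Now let $J$ be the set of transmitters $j$ for which $k$ is the last element of $\mathcal T_j$. Since $X_J$ is a function of $W_k$ and $W_{<k}$, the term of $k$ is at least $\mathsf H(X_J\mid W_{<k})\ge\mathsf H(X_J\mid W_{-k})$. Here $W_{-k}$ denotes all the other messages. Each transmitter that knows $W_k$ lies in $J$ with probability at least $1/M_T$. By Shearer's inequality, the mean of the term is at least $\mathsf H(X\mid W_{-k})/M_T\ge(\rho_k-\delta_0)/M_T$. ∎

*Theorem 3:* For every prime $p$ and $\epsilon\in(0,1)$ there is $c>0$ with the following property. Let $q\ge NK$, $D\ge2$ and $(\log D)^3\le c\log K$. On the extended channel, let $W_1,\dots,W_K$ be independent finite random variables, and let $X_j$ be any function of $W_{\mathcal T_j}$. Suppose that $j\in\mathcal T_j$, that $|\mathcal T_j|\le D$, and that each index lies in at most $D$ of the sets $\mathcal T_j$. Then for any sets $\mathcal U_i$ of size at most $D$,

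$$
\mathsf H(X)\le\sum_{i=1}^K\mathsf H(Y_i\mid W_{\mathcal U_i})+9\epsilon Kn. \tag{2}
$$

The proof occupies Sections IV and V. It leads to our main result.

*Theorem 4:* For every prime $p$ and $\epsilon>0$ there is $c>0$ such that, if $q\ge NK$ and $(\log 2M)^3\le c\log K$, then

$$
\left|\frac{\eta}{NK}-\frac{\mu}{\mu+1}\right|\le\epsilon .
$$

*Proof:* The lower bound is Theorem 1. For the upper bound, take codes of length $n_0\to\infty$ with vanishing error probability. Fix a typical channel sequence on which the error probability still vanishes. After adding $o(n_0)$ unused slots, we have the extended channel with $n=(1+o(1))n_0N\log_pq$.

At most $\epsilon K$ messages are known at more than $M/\epsilon$ transmitters. Fix them to values that do not increase the error probability of the others. Each fixed message $k$ can then be removed from every $\mathcal T_j$ with $j\ne k$. This loses at most $\epsilon NK$ degrees of freedom.

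By Fano's inequality, Lemma 2 holds with $\delta_0=o(n)$. Apply Theorem 3 with $D=\lceil M/\epsilon\rceil+1$ and $\mathcal U_i=\mathcal R_i\cup\{i\}$. We get

$$
\frac1\mu\sum_k\rho_k\le Kn-\sum_k\rho_k+9\epsilon Kn+o(n).
$$

Hence $\sum_kd_k\le(\frac{\mu}{\mu+1}+10\epsilon)NK$. Rescaling $\epsilon$ completes the proof. ∎

One may code separately for each channel matrix. The outer bound therefore also bounds the average DOF of a constant channel drawn at random.

## IV. Alignment of Subspaces

In this section $\mathbb K$ is any algebraically closed field. Block matrices have $K\times K$ blocks, unless they are Kronecker powers.

*Definition 1:* A block matrix $H$ with $n\times n$ blocks and block rows $h_i$ is *$(\epsilon,\Delta)$-overaligned* if there are sets $\mathcal J_k\subseteq\{1,\dots,K\}$ and subspaces $V_k\subseteq\bigoplus_{j\in\mathcal J_k}\mathbb K^n$ and $I_i\subseteq\mathbb K^n$, for $1\le i,k\le K$, such that:

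- (a) $|\mathcal J_k|\le\Delta$, and each $j$ lies in at most $\Delta$ of the sets $\mathcal J_k$;
- (b) $\sum_{i,k}r_{ik}\le\Delta Kn$, where $r_{ik}=\dim\big((h_iV_k+I_i)/I_i\big)$;
- (c) $\dim\sum_kV_k\ge\sum_i\dim I_i+\epsilon Kn$.

Condition (b) allows the total leakage to be much larger than the signal space. This tolerance is essential in Section V.

Let $K'=K$, unless the characteristic of $\mathbb K$ divides $K$, in which case $K'=K-1$. Let $F$ be the Fourier matrix $(\omega^{ab})$ of order $K'$, padded with zeros to order $K$. We will show that $F\otimes I_n$ is not a limit of overaligned matrices.

### A. Prices of Tensors

A *tensor* on a finite set of sites has one vector space at each site. Unmentioned sites carry one-dimensional spaces. A *restriction* is obtained by applying a linear map at each site. A *wire* of size $r$ is the tensor $\sum_{y=1}^r e_y\otimes e_y$ on two sites. A *spectral point* is a nonnegative function on tensors that is monotone under restriction, multiplicative under $\otimes$, additive under $\oplus$, and equal to one on the tensor $1$.

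*Theorem 5 (Euclidean flats [11, Thm. 1.2]; see [12, Thm. 2.4] and [13, Sec. 10.2] for this form):* For every field and every finite set of at least two points in the Euclidean plane, there are a spectral point $\Phi$ on these sites and a number $\delta>0$ such that $\delta\log\Phi$ takes the value $|uv|\log r$ on each wire of size $r$ between sites $u$ and $v$.

We call $P=\delta\log\Phi$ the *price*. It is monotone under restriction and additive under $\otimes$. A sum is a restriction of the direct sum, so

$$
P(T_1+\dots+T_r)\le\max_lP(T_l)+\delta\log r. \tag{3}
$$

The first part of the next lemma is from [16]. The second adapts the separation argument of [14].

*Lemma 6:* The price has the following properties.

$L_1$: If $T$ is in the Zariski closure of a set $\mathcal A$ of tensors, then $P(T)\le\sup_{\mathcal A}P$.

$L_2$: Let $T=\sum_{g=1}^GT_g$. Suppose that the spaces at $u$ and $v$ are graded by $g$, and that $T_g$ lies in the $g$th piece at both sites. Let $T^+=\sum_gT_g\otimes e_g$, with $e_g$ placed at a third site $x$. Then

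$$
P(T^+)\le P(T)+\tfrac12\big(|ux|+|vx|-|uv|\big)\log G .
$$

*Proof:* For $L_1$, note that $T^{\otimes m}$ lies in the span of the $m$th powers of the elements of $\mathcal A$. The dimension of this span is polynomial in $m$. Apply (3), divide by $m$, and let $m\to\infty$.

For $L_2$, choose $r\in\{3G,3G+1\}$ nonzero in $\mathbb K$. Let $\Gamma=\sum e_y\otimes e_{y'}\otimes e_{y''}$ on $u,v,x$, summed over $y+y'+y''\equiv0\pmod r$. By Fourier transform, $\Gamma$ is isomorphic to the diagonal tensor with $r$ terms. A triangle of wires of size $l$ degenerates to the diagonal tensor with $\lceil3l^2/4\rceil$ terms [15]. So $L_1$ gives

$$
P(\Gamma)\le\tfrac12\big(|ux|+|vx|+|uv|\big)\log G+O(1).
$$

In $T\otimes\Gamma$, substitute $y=\alpha-2g$ at $u$, $y'=-\beta$ at $v$, and $y''=2g'$ at $x$, where $\alpha,\beta,g'\in\{1,\dots,G\}$. This restriction gives $\sum T_g\otimes e_\alpha\otimes e_\beta\otimes e_{g'}$. The sum is over $\alpha-\beta=2(g-g')$, as an equation of integers.

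Now multiply by $t^{g\alpha-g^2}$ at $u$, by $t^{-g\beta}$ at $v$, and by $t^{g'^2}$ at $x$. The total exponent is $(g-g')^2$. The value at $t=0$ is therefore $T^+$ times a wire of size $G$ between $u$ and $v$. By $L_1$, the claim holds up to a term $O(1)$ that does not depend on $T$ or $G$. Applying it to $T^{\otimes m}$ removes this term. ∎

Consider a rectangle with width $w\le1/2$, diagonal $1$ and height $h=\sqrt{1-w^2}$. Its bottom corners are $A,A'$ and its top corners are $B',B$, both listed from left to right. Its center is $O$. Thus $|AB|=1$. To a block matrix $Z=(Z_{ba})$ we associate the tensor

$$
[Z]=\sum_{a,b}Z_{ba}\otimes e_a\otimes e_b .
$$

The column space is at $A$, the row space is at $B$, the label $e_a$ is at $A'$, and the label $e_b$ is at $B'$. We write $P(Z)=P([Z])$ and $\varphi(Z)=e^{P(Z)/2}$.

Changes of basis within the nodes preserve $P(Z)$. Also $P(Z^{\otimes m})=mP(Z)$. If $I_L\otimes Z$ denotes $L$ parallel copies on the same nodes, then $P(I_L\otimes Z)=P(Z)+\log L$.

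*Lemma 7:* The following bounds hold for block matrices with $K$ nodes on each side.

$L_1$: $\varphi(Z+Z')\le\varphi(Z)+\varphi(Z')$.

$L_2$: If $Z$ has $D_1$ rows and $D_2$ columns, then $P(Z)\le w\log K+\frac12\log(D_1D_2)$.

$L_3$: If $\sum_{a,b}\operatorname{rank}Z_{ba}\le R$, then $P(Z)\le\log R+(w-w^2/2)\log K$.

$L_4$: If $Q$ has at most $\Delta'$ nonzero blocks in each block row, then $P(ZQ)\le P(Z)+w\log\Delta'$.

*Proof:* For $L_1$, expand $(Z+Z')^{\otimes m}$ and collect the $\binom mk$ terms that have $k$ factors $Z$. Wires of size $\binom mk$ along the path $A'ABB'$ give the four corners a common index that selects a term. The path has length at most $2$. So the collected terms have $\varphi\le\binom mk\varphi(Z)^k\varphi(Z')^{m-k}$. Apply (3) to the $m+1$ values of $k$, and let $m\to\infty$.

For $L_2$, take a wire of size $D_2$ on $AO$ and a wire of size $D_1$ on $OB$. By Lemma 6, copying the column label from $A,O$ to $A'$ costs at most $\frac w2\log K$. The same holds for copying the row label to $B'$. Site $O$ then applies the linear functional given by the entries of $Z$.

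For $L_3$, write $Z$ as a sum of at most $R$ rank-one matrices, each within one block. Index them by a wire on $AB$. Copying each of the two labels costs at most $\frac12(w+h-1)\log K$, and $h\le1-w^2/2$.

For $L_4$, add a wire of size $\Delta'$ on $AA'$. Both sites know the column label $a'$ of $Z$. They use the wire to select a nonzero block $Q_{a'a}$. Site $A$ applies that block, and site $A'$ replaces $a'$ by $a$. ∎

The next lemma shows that the Fourier matrix nearly attains the bound $L_2$.

*Lemma 8:* For every $w\in(0,1/2]$ and $\zeta>0$, the sites and the rectangle can be chosen so that $P(F)\ge(1+w)\log K'-\zeta$.

*Proof:* Take an $\ell\times\ell$ grid of rectangles. Apply Theorem 5 to all its vertices and centers. Cell $(i,j)$ has bottom left corner $(i,j)$. All variables below lie in $\mathbb Z/K'$.

Fourier transforms at $A$ and $A'$ turn $[F]$ into a sum over $u,u'$ in which $A$ holds $u$, $A'$ holds $u'$, and both top corners hold $s=u+u'$. Similarly, $[F]$ is isomorphic to a sum over $v,v'$ in which $B'$ holds $v$, $B$ holds $v'$, and both bottom corners hold $t=v+v'$. Put one tensor of each kind in every cell, and write $z=-u$.

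Each interior vertex $(i,j)$ projects onto the following equations, all of whose variables it holds:

$$
\begin{aligned}
u'(i-1,j)&=z(i,j),\\
v(i,j-1)&=s(i-1,j-1)+z(i,j),\\
v'(i-1,j-1)&=s(i,j-1)-z(i,j),\\
t(i,j)-s(i,j-1)&=t(i-1,j)-s(i-1,j-1).
\end{aligned}
$$

Let $\sigma$ and $\tau$ be the unit shifts in $i$ and $j$. Away from the boundary, the first three equations give $s=(\sigma-1)z$ and $t=(\sigma+\sigma^{-1}-\tau)s$. The fourth then becomes

$$
(\sigma-1)^2(\sigma-\tau)(\sigma-\tau^{-1})z=0. \tag{4}
$$

Conversely, each solution of (4) on $\mathbb Z^2$ gives a solution of the vertex equations.

Discard a margin of fixed width. In the remaining square, (4) has three consequences:

- $z_1=(\sigma-1)^2(\sigma-\tau^{-1})z$ is constant on each line $i+j=\text{const}$.
- $z_2=(\sigma-1)^2(\sigma-\tau)z$ is constant on each line $i-j=\text{const}$.
- $z_3=(\sigma-\tau)(\sigma-\tau^{-1})z$ has the form $b(j)+i\,b'(j)$.

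So each diagonal line carries one value, and each row carries two.

These line values can be prescribed independently. Indeed,

$$
z=\alpha(i+j)+\beta(i-j)+f(j)+i\,g(j)
$$

solves (4) for arbitrary sequences $\alpha,\beta,f,g$. For this $z$, the function $z_1$ depends only on $\alpha$, and $z_2$ only on $\beta$. Each is obtained by a difference operator with extreme coefficients $\pm1$, and such operators are surjective. Moreover $b'$ and $b$ are the negatives of the second differences of $g$ and $f+g$.

Each endpoint of a line computes its line values from $z$ at nearby vertices. In total this uses $O(\ell)$ further wires of size $K'$ and bounded length. Every site now applies the linear map that keeps only its line values in the basis label.

The solutions of the vertex equations form a group, and the line values are a surjective homomorphic image of it. Every image point therefore has the same number of preimages. This number divides a power of $K'$, so it is nonzero in $\mathbb K$. The result is a nonzero multiple of a product of wires of size $K'$. Their total length is at least $(2+2w)\ell^2-O(\ell)$. Hence

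$$
2\sum_{\text{cells}}P(F)\ge\big((2+2w)\ell^2-O(\ell)\big)\log K' .
$$

Take $\ell$ large and choose the cell with the largest price. ∎

### B. Main Result for Subspaces

*Theorem 9:* For every $\epsilon\in(0,1)$ there is $c>0$ with the following property. If $\Delta\ge3$ and $(\log\Delta)^3\le c\log K$, then for every $n$ and $\mathbb K$, the matrix $F\otimes I_n$ is not in the Zariski closure of the $(\epsilon,\Delta)$-overaligned matrices.

*Proof:* Set

$$
L=\big\lceil(100/\epsilon^2)^4\big\rceil,\qquad w=\frac{\epsilon^2}{100L\log\Delta},\qquad P_0=w\log K+\log(Kn),
$$

and let $\varphi_0=e^{P_0/2}$. For small $c$ the number $K$ is large. By Lemma 8, we can then choose the price so that $P(F\otimes I_n)\ge P_0-\epsilon^2/12$. By Lemma 6, it suffices to prove $P(H)\le P_0-\epsilon^2/6$ for every overaligned $H$.

*Step 1: a sparse change of basis.* Choose a basis of $\sum_kV_k$ from the vectors of the $V_k$, and call its elements the aligned columns. Complete it with unit vectors to an invertible matrix $V$. Permute the columns so that the diagonal of $V$ has no zero entry.

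An aligned column that comes from $V_k$ and lies in block column $j$ now has $j\in\mathcal J_k$. Thus $V_{j'j}\ne0$ only if $j'=j$ or some $\mathcal J_k$ contains both indices. This pattern includes the diagonal and has at most $\Delta^2$ blocks in each block row.

At receiver $i$, choose a basis whose first vectors span $I_i$. Call the corresponding rows the core rows. Write $HV=G+E$, where $E$ consists of the entries in aligned columns and non-core rows.

*Step 2: the price of $HV$.* We have $\operatorname{rank}E_{ij}\le\sum_{k:j\in\mathcal J_k}r_{ik}$. These ranks sum to at most $\Delta^2Kn$. By $L_3$ of Lemma 7, for small $c$,

$$
\varphi(E)\le\Delta K^{-w^2/4}\varphi_0\le\frac{\epsilon^2}{100}\varphi_0 .
$$

Let $\theta_1$ be the fraction of aligned columns and $\theta_2$ the fraction of core rows. By (c), $\theta_1-\theta_2\ge\epsilon$. Put $\theta=(\theta_1+\theta_2)/2$.

In a nonzero entry of $G^{\otimes m}$, every factor with an aligned column has a core row. So either the column has at most $\theta m$ aligned factors, or the row has more than $\theta m$ core factors. By Hoeffding's inequality, such columns and such rows each form a fraction at most $e^{-m\epsilon^2/2}$ of the total. Thus $G^{\otimes m}$ is a sum of two matrices, each of price at most $mP_0-m\epsilon^2/4$ by $L_2$ of Lemma 7. Letting $m\to\infty$ gives $P(G)\le P_0-\epsilon^2/4$. Therefore

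$$
\varphi(HV)\le\big(e^{-\epsilon^2/8}+\epsilon^2/100\big)\varphi_0. \tag{5}
$$

*Step 3: removing $V$.* The inverse of $V$ need not be sparse, so we approximate it on $L$ copies. Let $\Lambda=I-V$, and let $J$ be the nilpotent Jordan block of order $L$. Define

$$
W_s=I-(I_L+sJ)\otimes\Lambda=I_L\otimes V-sJ\otimes\Lambda,\qquad Z_s=(I_L\otimes HV)\,W_s^{-1}.
$$

The matrix $W_s$ is block triangular with diagonal blocks $V$. So $Z_s$ is polynomial in $s$, and $Z_0=I_L\otimes H$.

For $s\ne0$, the matrix $I_L+sJ$ is similar to the companion matrix of $(z-1)^L$. It can therefore be written as $J_s+xy^{\mathsf T}$, with $J_s^L=0$ and column vectors $x,y$. Put $Q_s=\sum_{l<L}J_s^l\otimes\Lambda^l$. Then $W_sQ_s=I-(xy^{\mathsf T}\otimes\Lambda)Q_s$, and hence

$$
Z_s=(I_L\otimes HV)\,Q_s+\big[Z_s(x\otimes I)\big]\big[(y^{\mathsf T}\otimes\Lambda)Q_s\big].
$$

Both $Q_s$ and $(y^{\mathsf T}\otimes\Lambda)Q_s$ have at most $\Delta^{2L}$ nonzero blocks in each block row. The matrix $Z_s(x\otimes I)$ has $LKn$ rows but only $Kn$ columns. Lemma 7 gives

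$$
\varphi(Z_s)\le\Delta^{Lw}\big(L^{1/2}\varphi(HV)+L^{1/4}\varphi_0\big).
$$

By Lemma 6, the same bound holds for $\varphi(Z_0)=L^{1/2}\varphi(H)$. Combining it with (5), we obtain

$$
\frac{\varphi(H)}{\varphi_0}\le e^{\epsilon^2/100}\Big(e^{-\epsilon^2/8}+\frac{2\epsilon^2}{100}\Big)\le e^{-\epsilon^2/12}.
$$

This is the required bound. ∎

Theorem 9 applies directly to linear schemes on the Gaussian channel. Consider $T$ slots with independent real channel matrices drawn from a density, and let $n=NT$. Message $k$ is sent along a subspace $V_k$ of dimension $\rho_k$, supported on the transmitters that know it. The subspaces may depend on all the channel matrices. The scheme is *decodable* if each $h_i$ is injective on $V_i$ modulo $I_i=\sum_{k\notin\mathcal R_i\cup\{i\}}h_iV_k$.

*Corollary 10:* For every $\epsilon\in(0,1)$ there is $c>0$ such that, if $(\log2M)^3\le c\log K$, every Gaussian linear scheme that is decodable with positive probability satisfies $\sum_k\rho_k/T\le(\frac{\mu}{\mu+1}+2\epsilon)NK$.

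*Proof:* Discard the at most $\epsilon K$ messages known at more than $M/\epsilon$ transmitters. Conditions (a) and (b) then hold with $\Delta=3M/\epsilon$, because $r_{ik}=0$ unless $k\in\mathcal R_i\cup\{i\}$. The proof of Lemma 2, with dimension in place of entropy, gives $\dim I_i\le n-\rho_i$ and $\dim\sum_kV_k\ge\sum_k\rho_k/\mu$.

If the claimed bound fails, then (c) holds with positive probability. The Zariski closure of the overaligned matrices over $\mathbb C$ then contains every $T$-slot channel, including $F\otimes I_n$. This contradicts Theorem 9. ∎

The groups of Theorem 1, with the alignment scheme for general message demands [9], attain the value $\frac{\mu}{\mu+1}N$ per user on the Gaussian channel.

## V. Alignment of Arbitrary Codes

We first transfer Theorem 9 to the extended finite-field channel.

*Lemma 11:* Let $q\ge NK$, and suppose that $(\epsilon,2\Delta)$ satisfies the hypothesis of Theorem 9. If $\mathbb F_p$-subspaces $V_k$ and $I_i$ on the extended channel satisfy (a) and (b) with parameter $\Delta$, then $\dim\sum_kV_k<\sum_i\dim I_i+\epsilon Kn$.

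*Proof:* Extend scalars to $\mathbb K=\overline{\mathbb F}_p$. On the signal space of one antenna, the $K^2N^2$ channel coefficients act as commuting diagonalizable operators. Every tuple over $\mathbb F_q$ occurs as a joint eigenvalue with the same multiplicity. This space is therefore a direct sum of copies of $\bigotimes_{\alpha,\beta}\mathbb K[z]/(z^q-z)$. The coefficient $(\alpha,\beta)$ acts by the companion matrix of $z^q-z$ on its own factor.

Replace that matrix by the companion matrix of $(z-f_{\alpha\beta})^q$, where $(f_{\alpha\beta})=F\otimes I_N$. This is a change of rank at most one on the factor. Each block $H_{ij}$ thus changes by rank at most $N^2\cdot n/(Nq)\le n/K$, and $\sum r_{ik}$ grows by at most $\Delta Kn$. If the conclusion fails, the new channel is $(\epsilon,2\Delta)$-overaligned.

Each new companion matrix is similar to $f_{\alpha\beta}I+sJ$ for every $s\ne0$, where $J$ is a nilpotent Jordan block. Applying these similarities at all antennas preserves overalignment. At $s=0$ the channel is $F\otimes I_n$, which contradicts Theorem 9. ∎

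We next need two ways of passing from distributions to subspaces. We will repeatedly use the submodularity of sums [18]: for independent $A,B,C$,

$$
\mathsf H(A+B+C)-\mathsf H(A+B)\le\mathsf H(A+C)-\mathsf H(A). \tag{6}
$$

*Theorem 12 (polynomial Freiman–Ruzsa [10, Thm. 1.3]):* For independent $Z,Z'$ on $\mathbb F_p^n$, let $d[Z;Z']=\mathsf H(Z-Z')-\frac12\mathsf H(Z)-\frac12\mathsf H(Z')$. There is a subspace $I$ with $d[Z;U_I]\le C_p\,d[Z;Z']$, where $C_p$ depends only on $p$.

Take $Z'$ to be a copy of $-Z$, and put $\kappa=\mathsf H(Z^{*2})-\mathsf H(Z)$. We have $d[Z;U_I]=\mathsf H(Z\bmod I)+\frac12(\dim I-\mathsf H(Z))$ and $\mathsf H(Z)\le\mathsf H(Z\bmod I)+\dim I$. Therefore

$$
\mathsf H(Z\bmod I)\le2C_p\kappa,\qquad\dim I\le\mathsf H(Z)+2C_p\kappa. \tag{7}
$$

*Lemma 13:* There is an integer $a=a(p,\epsilon)$ with the following property. For every $Z$ on $\mathbb F_p^n$ and every integer $J\ge1$, with $r=2^{aJ}$, some subspace $I$ satisfies

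$$
\dim I\le(1+\epsilon)\,\mathsf H(Z^{*r}),\qquad\mathsf H(Z\bmod I)\le2^{-J}\,\mathsf H(Z^{*r}).
$$

*Proof:* Choose $a$ so that $\vartheta=2C_p/a\le\epsilon/4$, and put $e=\mathsf H(Z^{*r})$. We construct increasing subspaces $I^{(j)}$, starting from $I^{(0)}=0$, such that the sum of $2^{a(J-j)}$ copies of $Z$ has entropy at most $\vartheta^je$ modulo $I^{(j)}$.

Work modulo $I^{(j)}$. Among the $a$ doublings that lead from $2^{a(J-j-1)}$ to $2^{a(J-j)}$ copies, one increases the entropy by at most $\vartheta^je/a$. Apply (7) at that doubling. This adds at most $(1+\vartheta)\vartheta^je$ dimensions and leaves entropy at most $\vartheta^{j+1}e$. Sums of fewer copies have no more entropy, so the induction continues. The total dimension is at most $\frac{1+\vartheta}{1-\vartheta}e\le(1+\epsilon)e$. ∎

The following is a discrete Brascamp–Lieb principle of the kind proved in [17]. We include its short proof.

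*Lemma 14:* Let $\zeta=(\zeta_l)$ range over tuples of independent variables on fixed finite $\mathbb F_p$-spaces. Let $\Lambda_m$ be linear maps, and let $\alpha_l,\beta_m\ge0$. Then

$$
\Psi(\zeta)=\sum_l\alpha_l\mathsf H(\zeta_l)-\sum_m\beta_m\mathsf H(\Lambda_m\zeta)
$$

attains its maximum when each $\zeta_l$ is uniform on some subspace.

*Proof:* Among the maximizers, choose one with the largest $\sum_l\mathsf H(\zeta_l)$. Let $\zeta'$ be an independent copy. Given $\zeta+\zeta'$, the components of $\zeta$ remain independent. Also

$$
2\mathsf H(\Lambda\zeta)\ge\mathsf H(\Lambda(\zeta+\zeta'))+\mathsf H(\Lambda\zeta\mid\zeta+\zeta'),
$$

with equality when $\Lambda$ selects one component. Thus $2\Psi(\zeta)$ is at most $\Psi(\zeta+\zeta')$ plus the mean of $\Psi$ over the conditional laws. It follows that $\zeta+\zeta'$ is a maximizer.

By the choice of $\zeta$, we have $\mathsf H(\zeta_l+\zeta_l')=\mathsf H(\zeta_l)$ for all $l$. So the law of $\zeta_l$ is invariant under the differences of its support points, and it is uniform on a coset. Translation does not change $\Psi$. ∎

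*Proof of Theorem 3:* Write $X=f(W)$ and $e_i=\mathsf H(Y_i\mid W_{\mathcal U_i})$. Fix the parameters

$$
\nu=\frac{D^3}{\epsilon},\quad J=\Big\lceil\log_2\frac\nu\epsilon\Big\rceil,\quad r=2^{aJ},\quad\alpha=D^{-6},\quad\beta=\frac{\epsilon\alpha}{3r},\quad\lambda=\frac{\epsilon^2\beta}{12}.
$$

Note that $1/\lambda\le D^C$ for some $C=C(p,\epsilon)$.

*Step 1: local variations.* Let $\mathcal B_k$ be the union of the sets $\mathcal T_j$ that contain $k$. Let $\mathcal J_k$ be the set of transmitters $j$ with $\mathcal T_j\cap\mathcal B_k\ne\emptyset$. Then $|\mathcal B_k|\le D^2$, and the sets $\mathcal J_k$ satisfy (a) with parameter $D^3$.

Say that $k$ and $k'$ *conflict* if $\mathcal J_k\cap\mathcal J_{k'}\ne\emptyset$. The set $\Gamma(k)$ of users that conflict with $k$ contains $k$ and has at most $D^6$ elements. Users that do not conflict have disjoint sets $\mathcal B_k$.

For a base point $\bar w$ of the messages, let $\xi_k$ have the law of

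$$
f(W_{\mathcal B_k},\bar w_{\mathcal B_k^c})-f(\bar w).
$$

It is supported on $\mathcal J_k$. We take the $\xi_k$ to be independent.

Call $k$ *eligible* for receiver $i$ if $\mathcal B_k\cap\mathcal U_i=\emptyset$. At most $D^3$ users are ineligible. For a conflict-free set $S$ of eligible users, put $Z_S=\sum_{k\in S}h_i\xi_k$. No transmitter sees two of the sets $\mathcal B_k$ with $k\in S$. So, up to translation, $Z_S$ has the law of $Y_i$ given that the messages outside $\bigcup_{k\in S}\mathcal B_k$ agree with $\bar w$. If $\bar w$ is drawn from the law of $W$, it follows that

$$
\mathbb E_{\bar w}\,\mathsf H(Z_S)\le e_i. \tag{8}
$$

*Step 2: a sample of the interference at each receiver.* Fix $i$ and $\bar w$. Let

$$
m(S,k)=\mathsf H(Z_S+h_i\xi_k')-\mathsf H(Z_S),
$$

where $\xi_k'$ is a fresh copy of $\xi_k$. By (6), this is nonincreasing in $S$.

For $\gamma\le D^{-6}$, let $S_\gamma$ be a random conflict-free set of eligible users, with probabilities proportional to $\gamma^{|S|}$. Each user belongs to $S_\gamma$ with probability at most $\gamma$. For eligible $k$, deleting $\Gamma(k)$ from $S$ and then inserting $k$ gives

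$$
\begin{aligned}
\sum_S\gamma^{|S|}m(S,k)&\le(1+\gamma)^{D^6}\sum_{S\cap\Gamma(k)=\emptyset}\gamma^{|S|}m(S,k)\\
&\le\frac3\gamma\sum_{S\ni k}\gamma^{|S|}\big(\mathsf H(Z_S)-\mathsf H(Z_{S\setminus k})\big).
\end{aligned}
$$

By (6), $\sum_{k\in S}(\mathsf H(Z_S)-\mathsf H(Z_{S\setminus k}))\le\mathsf H(Z_S)\le n$. Therefore

$$
\sum_{k\text{ eligible}}\mathbb E\,m(S_\gamma,k)\le\frac{3n}\gamma. \tag{9}
$$

Draw $S_\alpha$, $S_\beta$ and $\bar w$ independently. Put $C_i=Z_{S_\beta}$ and $m_{ik}=m(S_\beta,k)$. Adding $r$ fresh copies of $C_i$ to $Z_{S_\alpha}$ and using (6), we get

$$
\mathsf H(C_i^{*r})\le\mathsf H(Z_{S_\alpha})+r\sum_{k\in S_\beta}m(S_\alpha,k).
$$

By (8) and (9), the mean of the right side is at most $e_i+3r\beta n/\alpha=e_i+\epsilon n$. Each ineligible user has $m_{ik}\le n$, so (9) also gives $\mathbb E\sum_km_{ik}\le4n/\beta$.

We can therefore fix $\bar w$ and the samples of all receivers so that

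$$
\sum_i\mathsf H(C_i^{*r})+\frac{\epsilon\beta}4\sum_{i,k}m_{ik}\le\sum_ie_i+2\epsilon Kn .
$$

Since $e_i\le n$, this implies $\lambda\sum_{i,k}m_{ik}\le\epsilon Kn$. Lemma 13, applied to each $C_i$, gives subspaces $I_i^0$ with

$$
\sum_i\dim I_i^0\le\sum_ie_i+3\epsilon Kn,\qquad\nu\sum_i\mathsf H(C_i\bmod I_i^0)\le\epsilon Kn. \tag{10}
$$

*Step 3: extremal subspaces.* Over independent variables $\zeta_k\in\mathbb G^{\mathcal J_k}$ and $Z_i\in\mathbb G$, maximize

$$
\Psi=\sum_k\mathsf H(\zeta_k)-\lambda\sum_{i,k}\big[\mathsf H(Z_i+h_i\zeta_k)-\mathsf H(Z_i)\big]-\nu\sum_i\mathsf H(Z_i\bmod I_i^0).
$$

By Lemma 14, the maximum is attained at $\zeta_k=U_{V_k}$ and $Z_i=U_{I_i}$ for some subspaces $V_k$ and $I_i$. At this point the bracket equals $r_{ik}$.

The maximum is nonnegative, and the first sum is at most $D^3Kn$. Each of the two penalty terms is therefore at most $D^3Kn$. With (10), this gives

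$$
\sum_{i,k}r_{ik}\le\frac{D^3}\lambda Kn,\qquad\sum_i\dim I_i\le\sum_ie_i+4\epsilon Kn. \tag{11}
$$

Now evaluate $\Psi$ at $\zeta_k=\xi_k+U_{V_k}$ and $Z_i=C_i+U_{I_i}$, with all summands independent. Compare each term with its value at the maximum:

- The entropy of $\zeta_k$ increases by exactly $\mathsf H(\xi_k\bmod V_k)$.
- By (6), the bracket is at most $r_{ik}+m_{ik}$.
- The entropy of $Z_i$ modulo $I_i^0$ increases by at most $\mathsf H(C_i\bmod I_i^0)$.

Since $\Psi$ cannot increase,

$$
\sum_k\mathsf H(\xi_k\bmod V_k)\le\lambda\sum_{i,k}m_{ik}+\nu\sum_i\mathsf H(C_i\bmod I_i^0)\le2\epsilon Kn. \tag{12}
$$

*Step 4: the subspaces capture the code.* Let $V=\sum_kV_k$, and let $W'$ be an independent copy of $W$. Pass from $f(W)$ to $f(W')$ by replacing one message at a time.

The $k$th difference involves only the transmitters that know $W_k$, and these depend only on messages in $\mathcal B_k$. The difference is thus unchanged if the messages outside $\mathcal B_k$ are set to $\bar w$. So it is the difference of two possibly dependent variables, each with the law of $\xi_k$. By (12),

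$$
\mathsf H(X\bmod V)\le\mathsf H\big((f(W)-f(W'))\bmod V\big)\le2\sum_k\mathsf H(\xi_k\bmod V_k)\le4\epsilon Kn .
$$

By (11), conditions (a) and (b) hold with $\Delta=D^3/\lambda\le D^{C+3}$. For small $c$, Lemma 11 applies. We conclude that

$$
\mathsf H(X)\le\dim V+4\epsilon Kn\le\sum_i\dim I_i+5\epsilon Kn\le\sum_ie_i+9\epsilon Kn .
$$

This is (2). ∎

## VI. Conclusions

We have found the DOF per user of a large finite-field MIMO interference channel in which each node knows a bounded number of messages. The value is $N\mu/(\mu+1)$ with $\mu=\min(M_T,M_R+1)$. Small disjoint groups attain it, and neither expanding patterns nor nonlinear codes improve on it. Cognition at one end alone leaves each user with half of its interference-free rate.

The same formula holds for linear schemes on the Gaussian channel. An extension to all Gaussian codes needs a replacement for Lemmas 13 and 14, because a real signal of small doubling may resemble an interval rather than a subspace. Networks with a few heavily informed transmitters, and networks with unequal numbers of antennas, also remain to be treated.
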